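\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Stability and upper bounds for large signed sums of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
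For a convex body $K\subset\R^d$, let $n\mu(K,n)$ be the largest norm that some signed sum of $n$ unit vectors of the $K$-norm is guaranteed to reach. Ambrus and Grundbacher proved that $\mu(K,n)\geq\frac1n\lceil\frac nd\rceil$, with equality for the cube. We prove a dimension-free stability estimate for this bound. If $\mu(K,n)=1/(d-\delta)$, then the Banach--Mazur distance of $K\cap(-K)$ from the cube is at most $1+28\delta$, and at most $1+2\delta$ when $\delta<1/30$. The factor $2$ is optimal in every dimension $d\geq2$. Among symmetric bodies, parallelotopes are the only minimizers exactly when $d$ divides $n$.

From above, we show that
\[
    \mu(K,n)^2\leq\frac1{\min\{n,d\}}+\frac{11}{16\max\{n,d\}} .
\]
This lowers the constant in the known estimate $\mu(K,n)\leq 2/\sqrt{\min\{n,d\}}$ to $3\sqrt3/4$, and it is asymptotically sharp when $n/d\to0$, or when $d\to\infty$ and $n/d\to\infty$.

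Finally, we prove that the constant cannot be lowered to $1$. In particular, for large $d$, the Euclidean ball does not maximize $\mu(K,d)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given $n$ unit vectors in a $d$-dimensional normed space, how long can a signed sum of them be made? In Euclidean space this question is equivalent to a polarization problem on the sphere \cite{AN}, and the case $n=d+1$ was settled recently \cite{JLP,Pinasco}. For general norms, it appears already in the work of Dvoretzky and Rogers \cite{DR}. Its systematic study is due to Ambrus and Grundbacher \cite{AG}, who showed that the cube is always the worst unit ball, and that the Euclidean ball is the best one up to a constant factor.

We sharpen both statements. At the lower end, we show that the minimum can be approached only by bodies close to the cube. The estimate is linear, it does not depend on the dimension or on the number of vectors, and near the cube its constant is optimal. At the upper end, we prove a bound whose leading constant is $1$ whenever $n$ and $d$ are of different orders of magnitude.

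It is then natural to expect that the constant $1$ is correct throughout, so that no norm is better than the Euclidean one for $n\leq d$. We show that this is false, by a random construction in a finite affine plane. The exact maximum remains unknown.

\section{Terminology}\label{sec:terminology}

We follow the notation of \cite{AG}. Let $\K_o^d$ be the family of convex bodies in $\R^d$ having the origin as an interior point. A body $K\in\K_o^d$ has gauge $\|\cdot\|_K$ and polar $K^\circ$, and it is \emph{symmetric} if $K=-K$. We write $|\cdot|$ for the Euclidean norm, $B_p^d$ for the unit ball of $\|\cdot\|_p$, and $e_1,\dots,e_d$ for the standard basis. The $k$-th coordinate of $x$ is $x(k)$, and $x\otimes x=xx^\top$. The letter $C$ denotes absolute constants.

For symmetric $K$ and vectors $u_1,\dots,u_n$, not necessarily distinct, put
\[
    S_K(u_1,\dots,u_n):=\max_{\eps\in\{\pm1\}^n}\Big\|\sum_{i=1}^n\eps_iu_i\Big\|_K .
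\]
By convexity and duality,
\begin{equation}\label{eq:dual}
    S_K(u_1,\dots,u_n)=\max_{|t_i|\leq1}\Big\|\sum_{i=1}^nt_iu_i\Big\|_K=\max_{v\in K^\circ}\sum_{i=1}^n|\la u_i,v\ra| .
\end{equation}
In particular, $S_K$ does not increase when vectors are shortened or discarded.

\begin{definition}
The \emph{$n$-th large signed sum constant}, or \emph{polarization constant}, of $K\in\K_o^d$ is
\[
    \mu(K,n):=\frac1n\min_{u_1,\dots,u_n\in\partial K}\ \max_{\eps\in\{\pm1\}^n}\Big\|\sum_{i=1}^n\eps_iu_i\Big\|_K .
\]
\end{definition}

This quantity is linearly invariant, and $\mu(K,n)=\mu(K\cap(-K),n)$ by \cite[Lemma~2]{AG}. We therefore assume in all proofs that $K$ is symmetric. Its deviation from the cube is measured by the Banach--Mazur distance
\[
    D(K):=d_{BM}\big(K\cap(-K),B_\infty^d\big).
\]

We use two standard positions. By John's theorem (see \cite{Ball}), a symmetric body has a linear image $K\supset B_2^d$ for which there are finitely many unit vectors $x_k\in K^\circ$ and weights $c_k>0$ with
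\begin{equation}\label{eq:john}
    \sum_kc_k\,x_k\otimes x_k=I_d,\qquad\sum_kc_k=d .
\end{equation}
This is the \emph{John position}. We say that $K$ is in \emph{Auerbach position} if $e_1,\dots,e_d$ belong to $K^\circ$ and have the largest determinant among all $d$-tuples in $K^\circ$. By Cramer's rule, $B_1^d\subset K^\circ\subset B_\infty^d$ in this position.

\section{Estimates for Finitely Many Vectors}\label{sec:results}

The main result of Ambrus and Grundbacher \cite[Theorem~2]{AG} is that
\begin{equation}\label{eq:AGlower}
    \mu(K,n)\geq\mu(B_\infty^d,n)=\frac1n\Big\lceil\frac nd\Big\rceil\geq\frac1d
\end{equation}
for all $K\in\K_o^d$ and $n\geq1$. Lavi \cite{Lavi} extended it to vectors of arbitrary lengths: every family can be split into $d$ classes such that the norms in each class sum to at most $S_K$. Both bounds are the same for all bodies. Our first theorem, proved in Section~\ref{sec:lower}, gives a lower bound that grows with the distance of $K$ from the cube.

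\begin{theorem}\label{thm:stability}
Let $K\in\K_o^d$ and $n\geq1$, and define $\delta\geq0$ by $\mu(K,n)=1/(d-\delta)$. Then
\[
    D(K)\leq1+28\delta .
\]
If $\delta<1/30$, then
\begin{equation}\label{eq:sharp}
    D(K)\leq1+2\delta .
\end{equation}
For no $d\geq2$ can the factor $2$ in \eqref{eq:sharp} be replaced by a smaller one.
\end{theorem}

Thus, for every $n$ and every body with $D(K)\leq16/15$,
\[
    \mu(K,n)\geq\frac{2}{2d+1-D(K)} .
\]
The theorem also locates the bodies that attain equality in the first inequality of \eqref{eq:AGlower}. The following statement is proved in Section~\ref{sec:extremal}.

\begin{theorem}\label{thm:minimizers}
Let $d\geq2$ and $n=kd-s$, where $k\geq1$ and $0\leq s<d$. Let $R(d,n)$ be the supremum of $D(K)$ over all $K\in\K_o^d$ with $\mu(K,n)=\frac1n\lceil\frac nd\rceil$. Then $R(d,n)=1$ if and only if $d$ divides $n$. Moreover, $R(d,n)\leq1+28s/k$, and if $s/k<1/30$, then
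\[
    1+\frac{2s/k}{1+5\sqrt{s/k}}\leq R(d,n)\leq1+\frac{2s}k .
\]
\end{theorem}

We have not optimized the constants $28$ and $1/30$, but we could not remove the restriction on $\delta$ in \eqref{eq:sharp}.

\begin{problem}
Does \eqref{eq:sharp} hold for every $\delta\geq0$?
\end{problem}

We turn to upper bounds. By \cite[Theorem~3]{AG},
\begin{equation}\label{eq:AGupper}
    \mu(K,n)\leq\frac2{\sqrt{\min\{n,d\}}}\qquad\text{and}\qquad\mu(K,n)<\frac1{\sqrt d}+\frac{d(d+1)}{2n}.
\end{equation}
The second estimate has the correct leading term only when $n$ is much larger than $d^{5/2}$. In Section~\ref{sec:upper} we improve on both.

\begin{theorem}\label{thm:upper}
For every $K\in\K_o^d$ and $n\geq1$,
\[
    \mu(K,n)\leq\bigg(\frac1{\min\{n,d\}}+\frac{11}{16\max\{n,d\}}\bigg)^{1/2}\leq\frac{3\sqrt3}{4}\cdot\frac1{\sqrt{\min\{n,d\}}}.
\]
\end{theorem}

The Euclidean ball satisfies $\mu(B_2^d,n)=1/\sqrt n$ for $n\leq d$ and $\mu(B_2^d,n)\leq1/\sqrt d$ for $n\geq d$ \cite{AN}. This suggests the inequality
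\begin{equation}\label{eq:guess}
    \mu(K,n)\leq\frac1{\sqrt{\min\{n,d\}}},
\end{equation}
which is true when $\min\{n,d\}\leq2$ \cite[Proposition~3 and Corollary~1]{AG}. It would determine the maximum of $\mu(K,n)$, asked for in \cite[Problem~1]{AG}, for all $n\leq d$. However, we show in Section~\ref{sec:construction} that \eqref{eq:guess} fails, even asymptotically.

\begin{theorem}\label{thm:counter}
For every $\alpha\geq1$ there is $c(\alpha)\geq\exp(-C\alpha^5)$ with the following property. For every sufficiently large $d$, some symmetric $K\in\K_o^d$ satisfies
\[
    \mu(K,n)\geq\frac{1+c(\alpha)}{\sqrt d}\qquad\text{for all }n\leq\alpha d .
\]
In particular, $B_2^d$ does not maximize $\mu(K,d)$ when $d$ is large.
\end{theorem}

Write $\mu^*(d,n)$ for the maximum of $\mu(K,n)$ over $\K_o^d$. The last two theorems show exactly when the limiting value $1/\sqrt d$ is reached.

\begin{corollary}\label{cor:asymptotic}
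If $n/d\to0$, then $\sqrt n\,\mu^*(d,n)\to1$. If $n\geq d\to\infty$, then $\sqrt d\,\mu^*(d,n)\to1$ if and only if $n/d\to\infty$.
\end{corollary}

The best constant in the first inequality of \eqref{eq:AGupper} therefore lies in $(1,3\sqrt3/4]$. We do not know its value.

\begin{problem}
Determine this constant. Does \eqref{eq:guess} hold whenever $n/d$ is sufficiently small?
\end{problem}

\section{Relation to Banach Space Invariants}\label{sec:Banach}

Let $X$ be the normed space whose unit ball is the symmetric body $K$. Denote by $\pi_1^{(n)}(X)$ the maximum of $\sum_{i=1}^n\|u_i\|_K$ subject to $S_K(u_1,\dots,u_n)\leq1$. The $1$-summing norm of the identity of $X$ is $\pi_1(X)=\sup_n\pi_1^{(n)}(X)$. Its reciprocal is the Macphail constant $\mu(K)$, and $\mu(K)=\lim_n\mu(K,n)=\inf_n\mu(K,n)$ by \cite[Theorem~4]{AG}. Kadets and Snobar \cite{KS} proved that $\pi_1(X)\leq d$, and Deschaseaux \cite{Des} showed that equality characterizes $\ell_\infty^d$. Letting $n\to\infty$ in Theorem~\ref{thm:stability} makes this characterization quantitative.

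\begin{corollary}\label{cor:macphail}
Let $X$ be a real $d$-dimensional normed space and $\delta=d-\pi_1(X)$. Then $d_{BM}(X,\ell_\infty^d)\leq1+28\delta$, and $d_{BM}(X,\ell_\infty^d)\leq1+2\delta$ if $\delta<1/30$.
\end{corollary}

Stability of $\ell_\infty^d$ has been studied in terms of the projection constant $\lambda(X)$ by Zippin \cite{Zippin}, by Kobos \cite{Kobos}, and by Der\k{e}gowska and Lewandowska \cite{DL}. The last paper, which also uses John's theorem, proves that $d_{BM}(X,\ell_\infty^d)\leq\lambda(X)/(22-21\lambda(X))$ when $\lambda(X)<22/21$. The hypotheses are different from ours. Gordon's inequality $\lambda(X)\pi_1(X)\geq d$ \cite{Gordon} bounds $\lambda(X)$ only from below in terms of $\pi_1(X)$, so these results do not yield Corollary~\ref{cor:macphail}.

The deficit in Corollary~\ref{cor:macphail} has to be measured additively. Indeed, if $X=\ell_2^m\oplus_\infty\ell_\infty^{d-m}$ with $m\to\infty$ and $m/d\to0$, then $\pi_1(X)/d\to1$, while $\lambda(X)$, and hence the distance from $\ell_\infty^d$, is unbounded.

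The starting point for Theorem~\ref{thm:stability} is that a nearly maximal $1$-summing norm can be nearly computed with $d$ vectors. For general results on computing summing norms with few vectors, see \cite{JS}.

\begin{proposition}\label{prop:compress}
Let $K\in\K_o^d$ be symmetric and $S_K(u_1,\dots,u_n)\leq1$. Then there are $z_1,\dots,z_d\in\R^d$ with $S_K(z_1,\dots,z_d)\leq1$, and $b_1,\dots,b_d\in K^\circ$, such that
\[
    \sum_{j=1}^d\la z_j,b_j\ra\geq\frac1d\Big(\sum_{i=1}^n\|u_i\|_K\Big)^2 .
\]
In particular, $\pi_1^{(d)}(X)\geq\pi_1(X)^2/d$.
\end{proposition}

\section{Reduction to $d$ Vectors}\label{sec:reduction}

We select $d$ contact points at random, with probability proportional to the squared volume they span. Averaging squared determinants over John's decomposition goes back to Pe{\l}czy\'nski and Szarek \cite{PS}, see also \cite{FNZ}. The resulting random set is a determinantal process in the sense of \cite{Lyons}.

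\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Put $K$ in John position, and discard the zero vectors among the $u_i$. Choose a $d$-element set $I$ of indices in \eqref{eq:john} with probability $\det\big(\sum_{k\in I}c_k\,x_k\otimes x_k\big)$. By the Cauchy--Binet formula, these probabilities sum to $1$, and for any set $F$ of indices,
\[
    \Prob(I\cap F=\emptyset)=\det\Big(I_d-\sum_{k\in F}c_k\,x_k\otimes x_k\Big).
\]
The eigenvalues of the last matrix lie in $[0,1]$, so its determinant is at most its least eigenvalue. Hence, for every $u\neq0$,
\[
    \Prob(I\cap F\neq\emptyset)\geq\frac1{|u|^2}\sum_{k\in F}c_k\la u,x_k\ra^2 .
\]
Apply this to $F=\{k:|\la u,x_k\ra|>t\}$ and integrate over $t>0$. With $L(u)=\sum_kc_k|\la u,x_k\ra|$, the Cauchy--Schwarz inequality and \eqref{eq:john} give
\[
    \E\max_{k\in I}|\la u,x_k\ra|\geq\frac1{|u|^2}\sum_kc_k|\la u,x_k\ra|^3\geq\frac{|u|^2}{L(u)}\geq\frac{\|u\|_K^2}{L(u)} .
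\]
Moreover, $\sum_iL(u_i)\leq\sum_kc_k=d$ by \eqref{eq:dual}. Summing over $i$ and using Cauchy--Schwarz again, we find contact points $b_1,\dots,b_d$ with
\[
    \sum_{i=1}^n\max_j|\la u_i,b_j\ra|\geq\frac1d\Big(\sum_{i=1}^n\|u_i\|_K\Big)^2 .
\]
Assign each $u_i$ to an index $j$ at which the maximum is attained, and change its sign if necessary so that $\la u_i,b_j\ra\geq0$. Let $z_j$ be the sum of the vectors assigned to $j$. Every signed sum of the $z_j$ is a signed sum of the $u_i$, and the claim follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section, $K$ is symmetric and
\begin{equation}\label{eq:setting}
    S_K(u_1,\dots,u_n)\leq1,\qquad\sum_{i=1}^n\|u_i\|_K=d-\delta .
\end{equation}
We first derive two rough estimates from Proposition~\ref{prop:compress}, and then refine the second one.

\begin{lemma}\label{lem:rough}
Under \eqref{eq:setting}, we have $D(K)\leq2+24\delta$. If $\delta<1/2$ and $K$ is in Auerbach position, then
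\[
    \max_{v\in K^\circ}\|v\|_1\leq\frac{1+2\delta}{1-2\delta}.
\]
\end{lemma}

\begin{proof}
Take $z_j$ and $b_j$ from Proposition~\ref{prop:compress}. The linear map $Tv=(\la z_k,v\ra)_{k=1}^d$ sends $K^\circ$ into $B_1^d$. Thus the matrix $M$ with rows $Tb_1,\dots,Tb_d$ satisfies
\begin{equation}\label{eq:M}
    \sum_k|M_{jk}|\leq1\quad\text{for all }j,\qquad\tr M\geq\frac{(d-\delta)^2}d\geq d-2\delta .
\end{equation}

Let $G=\{j:M_{jj}\geq3/4\}$ and $m=d-|G|$, so that $m\leq8\delta$. Let $T_Gv$ be the restriction of $Tv$ to the coordinates in $G$. For $t\in\R^G$,
\[
    \Big\|T_G\sum_{j\in G}t_jb_j\Big\|_1\geq\sum_{j\in G}|t_j|\,(2M_{jj}-1)\geq\frac12\|t\|_1 .
\]
Hence $E=\ker T_G$ has dimension $m$, and every $v\in K^\circ$ can be written as $v=\sum_{j\in G}t_jb_j+v'$ with $\|t\|_1\leq2$ and $v'\in3(K^\circ\cap E)$. Choose $b_1',\dots,b_m'\in K^\circ\cap E$ of maximal determinant in $E$. All coordinates of $v'$ in this basis are at most $3$ in absolute value. Therefore the cross-polytope $Q$ with vertices $\pm b_j$ ($j\in G$) and $\pm b_l'$ satisfies $Q\subset K^\circ\subset(2+3m)Q$. By polarity, $D(K)\leq2+24\delta$.

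Now let $\delta<1/2$. By \eqref{eq:M}, the eigenvalues $\lambda_j$ of $M$ lie in the unit disc, and the non-negative numbers $1-\operatorname{Re}\lambda_j$ sum to at most $2\delta$. So $|\det M|\geq\prod_j\operatorname{Re}\lambda_j\geq1-2\delta$. In Auerbach position $|\det(b_1,\dots,b_d)|\leq1$, whence $|\det T|\geq1-2\delta$.

For $d+1$ vectors in $\R^d$, consider the sum of the absolute values of their $d\times d$ minors. This sum is convex in each vector. It equals $0$ or $2$ when all the vectors are vertices of $B_1^d$, so it is at most $2$ for vectors in $B_1^d$. For $Tv,Te_1,\dots,Te_d$ with $v\in K^\circ$, it equals $(1+\|v\|_1)|\det T|$. Thus $1+\|v\|_1\leq2/(1-2\delta)$.
\end{proof}

\begin{lemma}\label{lem:sharp}
Assume \eqref{eq:setting}, let $K$ be in Auerbach position, and put $\eta=\max_{v\in K^\circ}\|v\|_1-1$. If $\eta\leq1/7$, then $\eta\leq2\delta$.
\end{lemma}

\begin{proof}
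We may assume that $d\geq2$. For $u\in\R^d$ and $v\in K^\circ$, define
\[
    g(u)=\|u\|_1-\|u\|_K,\qquad r(u)=\|u\|_1-\|u\|_\infty,\qquad
    c_v(u)=\frac12\Big(\sum_k|u(k)v(k)|-|\la u,v\ra|\Big).
\]
Points of $K^\circ$ have $\ell_\infty$-norm at most $1$ and $\ell_1$-norm at most $1+\eta$, so $\|u\|_K\leq\|u\|_\infty+\eta\,r(u)$. Together with the triangle inequality, this gives
\begin{equation}\label{eq:gc}
    g(u)\geq(1-\eta)r(u),\qquad c_v(u)\leq\sum_{k\neq j}|u(k)v(k)|\quad\text{for every }j .
\end{equation}

We claim that if $v,w\in K^\circ$ and $A,B\in[0,1]$ satisfy $Ac_v+Bc_w\leq g$ on $\R^d$, then
\begin{equation}\label{eq:principle}
    A(\|v\|_1-1)+B(\|w\|_1-1)\leq2\delta .
\end{equation}
Indeed, the numbers $\sigma_k=1-\sum_i|u_i(k)|$ are non-negative because $e_k\in K^\circ$. If $\sigma$ is their sum, then $\sum_ig(u_i)=\delta-\sigma$. By \eqref{eq:dual},
\[
    2\sum_ic_v(u_i)\geq\sum_k|v(k)|(1-\sigma_k)-1\geq\|v\|_1-1-\sigma,
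\]
and likewise for $w$. So the left side of \eqref{eq:principle} is at most $2(\delta-\sigma)+(A+B)\sigma\leq2\delta$.

Fix $v\in K^\circ$ with $\|v\|_1=1+\eta$. If $\|v\|_\infty\leq1-\eta$, then $c_v\leq g$ by \eqref{eq:gc}, and \eqref{eq:principle} with $A=1$, $B=0$ proves the lemma. Otherwise we may assume that $|v(1)|>1-\eta$, so that $|v(k)|\leq2\eta$ for $k\geq2$. Let $w\in K^\circ$ attain
\[
    \kappa=\max_{y\in K^\circ}\Big(\|y\|_1-1-\frac12|y(1)|\Big)\in[0,\eta],
\]
and set $A=1-2\kappa-2\eta|w(1)|$ and $B=2\eta$. Then
\[
    A(\|v\|_1-1)+B(\|w\|_1-1)=\eta+\eta(1-2\eta)|w(1)|\geq\eta .
\]
It remains to check that $Ac_v(u)+Bc_w(u)\leq g(u)$ for every $u$. Choose $j\geq2$ with $|u(j)|$ largest, and write $a=|u(j)|$, $b=|u(1)|$ and $s=\sum_{k\neq1,j}|u(k)|$.

If $b>a/2$, then $r(u)\geq(a+s)/2$. By \eqref{eq:gc}, we have $c_v(u)\leq2\eta(a+s)\leq4\eta\,r(u)$ and $c_w(u)\leq r(u)$. Thus $Ac_v(u)+Bc_w(u)\leq6\eta\,r(u)\leq(1-\eta)r(u)\leq g(u)$.

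If $b\leq a/2$, let $t\leq a$ be the largest of the numbers $2b$ and $|u(k)|$, $k\neq1,j$. For $y\in K^\circ$,
\[
    \la u,y\ra\leq(a-t)|y(j)|+t\Big(\|y\|_1-\frac12|y(1)|\Big)\leq a+\kappa t\leq a+2\kappa(b+s).
\]
Hence $g(u)\geq(1-2\kappa)(b+s)$. On the other hand, $c_v(u)\leq b+2\eta s$ and $c_w(u)\leq|w(1)|b+s$ by \eqref{eq:gc}. Since $4\eta\leq1-2\kappa$, we conclude that
\[
    Ac_v(u)+Bc_w(u)\leq(1-2\kappa)b+4\eta s\leq g(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:stability}]
Dividing an optimal family of $n$ unit vectors by $n\mu(K,n)$ gives a family that satisfies \eqref{eq:setting}. Put $K$ in Auerbach position, so that $D(K)\leq1+\eta$ with $\eta$ as in Lemma~\ref{lem:sharp}. If $\delta\leq1/4$, then Lemma~\ref{lem:rough} gives $\eta\leq4\delta/(1-2\delta)\leq8\delta$. If $\delta\geq1/4$, it gives $D(K)\leq2+24\delta\leq1+28\delta$. Finally, if $\delta<1/30$, then $\eta\leq4\delta/(1-2\delta)<1/7$, and Lemma~\ref{lem:sharp} yields \eqref{eq:sharp}.
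\end{proof}

\section{Extremal Bodies}\label{sec:extremal}

The examples are products of a hexagon and a cube. We bound their distance from the cube by a formula of Blatter and Cheney \cite{BC}: if $\|f\|_1=1$ and $\|f\|_\infty<1/2$, then the least norm of a projection of $\ell_\infty^N$ onto $f^\perp$ is
\begin{equation}\label{eq:BC}
    1+\bigg(\sum_{k=1}^N\frac{|f(k)|}{1-2|f(k)|}\bigg)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:minimizers} and of the optimality in Theorem~\ref{thm:stability}]
A minimizer has $\mu(K,n)=k/n$, that is, $\delta=s/k$. The upper bounds on $R(d,n)$, including $R(d,n)=1$ for $s=0$, thus follow from the inequalities of Theorem~\ref{thm:stability}.

Let $s\geq1$. If $k=1$, then the vectors $e_2,\dots,e_d$ show that $B_2^2\times B_\infty^{d-2}$ is a minimizer, so $R(d,n)>1$.

For $k\geq2$, take integers $1\leq r\leq t\leq k/2$, and put $a=r/k$ and $b=t/k$. Consider $k-r$ copies of $e_1$, $k-t$ copies of $e_2$, $t$ copies of $\frac rte_1-e_2$, and $k$ copies of each of $e_3,\dots,e_d$. The signed sums of these $kd-r$ vectors have convex hull $kK$, where $K=H\times B_\infty^{d-2}$ and $H$ is the hexagon
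\[
    H=\{x\in\R^2:\ |x(1)|\leq1,\ |x(2)|\leq1,\ |b\,x(1)+a\,x(2)|\leq a+b-2ab\}.
\]
All the vectors have $K$-norm at least $1$, because $K\subset B_\infty^d$. If $r\leq s$, we may keep $n$ of them and normalize, which shows that $K$ is a minimizer. Taking $r=t=1$ gives $R(d,n)>1$.

The plane $Y$ with unit ball $H$ is isometric to $f^\perp\subset\ell_\infty^3$, where $f$ is the normalization of $(b,a,a+b-2ab)$. Operators into $\ell_\infty^d$ extend without increase of norm, and $Y$ is the range of a norm-one projection of $(\R^d,\|\cdot\|_K)$. Hence $\ell_\infty^3$ projects onto $f^\perp$ with norm at most $D(K)$. The sum in \eqref{eq:BC} equals
\[
    \frac b{2a(1-b)}+\frac a{2b(1-a)}+\frac{a+b-2ab}{2ab}\leq\frac1{2a}\Big(1+2b+\frac ab\Big).
\]
If $s/k<1/30$, choose $r=s$ and $t=\lceil\sqrt{sk}\,\rceil$. Then $\sqrt a\leq b\leq2\sqrt a<1/2$, and therefore $D(K)\geq1+2a/(1+5\sqrt a)$. This is the asserted lower bound on $R(d,n)$. Taking $s=1$ and $k\to\infty$ shows that the factor $2$ in \eqref{eq:sharp} is optimal.
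\end{proof}

\section{Upper Bounds for All Bodies}\label{sec:upper}

We choose $n$ contact points that maximize a regularized determinant, and use an approximate dual frame of them as our vectors. The exchange step below is the standard one from the theory of optimal designs \cite{Fedorov,MSTX}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $K$ in John position. Write $m=\min\{n,d\}$, $M=\max\{n,d\}$, and
\[
    \alpha=\frac nd,\qquad\zeta=\frac{2M+m}d\geq2\max\{1,\alpha\},\qquad t=\frac{(\zeta-1)(\zeta-\alpha)}\zeta>0 .
\]
Among the points $x_k$ of \eqref{eq:john}, choose $v_1,\dots,v_n$, with repetitions allowed, so that $Q=\sum_iv_i\otimes v_i$ maximizes $\det(tI_d+Q)$. Let $R=(tI_d+Q)^{-1}$, and define $\beta_i$ and $\xi$ by
\[
    \frac1{\beta_i}=\la Rv_i,v_i\ra,\qquad\frac1\xi=\max_k\la Rx_k,x_k\ra .
\]

The matrix $R_i=(tI_d+Q-v_i\otimes v_i)^{-1}$ satisfies $R_i\geq R$, and the Sherman--Morrison formula gives $\la R_iv_i,v_i\ra=1/(\beta_i-1)$. Replacing $v_i$ by $x_k$ does not increase the determinant, so $\la R_iv_i,v_i\ra\geq\la R_ix_k,x_k\ra\geq\la Rx_k,x_k\ra$ for every $k$. Also, $\tr R\leq d/\xi$ by \eqref{eq:john}. Consequently,
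\begin{equation}\label{eq:beta}
    \xi\leq\beta_i\leq\xi+1,\qquad\frac1n\sum_i\frac1{\beta_i}=\frac{d-t\tr R}n\geq\frac{\xi-t}{\alpha\xi}.
\end{equation}

We claim that $\sum_i\beta_i^2\leq n\zeta^2$. This is clear if $\xi+1\leq\zeta$, so let $\xi+1=\zeta+h$ with $h>0$. As $\beta^2$ is a convex function of $1/\beta$, it lies below its chord:
\[
    \beta_i^2\leq(\xi+1)^2-(2\xi+1)p_i,\qquad\text{where }p_i=\frac{\xi(\xi+1)}{\beta_i}-\xi .
\]
By \eqref{eq:beta} and the identity $\zeta-1-t=\alpha(\zeta-1)/\zeta$,
\[
    \frac1n\sum_ip_i\geq\frac{(\xi+1)(\xi-t)}\alpha-\xi=h\Big(\frac\zeta\alpha-\frac1\zeta\Big)+\frac{h^2}\alpha\geq\frac32h .
\]
Hence $\frac1n\sum_i\beta_i^2\leq(\zeta+h)^2-\frac32h(2\zeta+2h-1)=\zeta^2-h(\zeta-\frac32)-2h^2\leq\zeta^2$, as claimed.

Now let $u_i=\beta_iRv_i$. Then $\|u_i\|_K\geq\la u_i,v_i\ra=1$. The eigenvalues of $RQR$ have the form $\lambda/(t+\lambda)^2\leq1/(4t)$, so for all signs $\eps_i$,
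\[
    \Big\|\sum_i\eps_iu_i\Big\|_K^2\leq\Big|\sum_i\eps_i\beta_iRv_i\Big|^2\leq\frac1{4t}\sum_i\beta_i^2\leq\frac{n\zeta^2}{4t}.
\]
With $\gamma=m/M\in(0,1]$, it follows that
\[
    \mu(K,n)^2\leq\frac{\zeta^2}{4nt}=\frac1m\cdot\frac{(2+\gamma)^3}{8(1+\gamma)}\leq\frac1m\Big(1+\frac{11}{16}\gamma\Big).
\]
The last step is equivalent to $\gamma(1-\gamma)(3+2\gamma)\geq0$.
\end{proof}

\section{Exceeding the Euclidean Value}\label{sec:construction}

We build a norm from random sign vectors supported on the lines of a finite plane. Most pairs of these vectors have inner product $\pm1$, as in the Steiner frames of \cite{FMT} and the mutually unbiased bases of \cite{WB}. The averaging argument used for equiangular frames in \cite[Proposition~9]{AG} therefore gives $\mu(K,n)\geq(1-o(1))/\sqrt d$. (Spaces with nearly maximal projection constant were first obtained from nearly equiangular systems by K\"onig \cite{Konig}.) The new point is that $O(d)$ vectors cannot come close to equality. If they did, both the vectors and certain signed sums of them would have small $\ell_1$-norm, and we show that these two conditions are incompatible.

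Fix $\alpha\geq1$, let $G$ be a standard Gaussian variable, and set
\[
    T=10^8\alpha^{5/2},\qquad\tau=\tfrac12\Prob(G\geq T),
\]
so that $\exp(-C\alpha^5)\leq\tau\leq1/100$. Throughout, $q$ is a sufficiently large prime. The $o(\cdot)$ terms refer to $q\to\infty$ with $\alpha$ fixed, and are uniform in all other data.

Let $\cP=\mathbb F_q^2$. By a \emph{line} we mean one of the $q^2$ non-vertical lines. Each line has $q$ points, each point lies on $q$ lines, and distinct lines share at most one point. For $x,y\in\R^{\cP}$, with independent uniform signs $\eps_p$, define
\[
    \phi(x)=\frac1{q-1}\sum_\ell\E\Big|\sum_{p\in\ell}\eps_px(p)\Big|,\qquad g(x)=\frac{\|x\|_1}{\sqrt q},\qquad\nu(y)=\Big(\|y\|_\infty^2+\frac{|y|^2}q\Big)^{1/2}.
\]
We shall use Khinchin's inequality $\E|\sum_p\eps_pa_p|\geq|a|/\sqrt2$ \cite{Szarek}.

\begin{lemma}\label{lem:phi}
Let $x,y\in\R^{\cP}$, let $\ell_0$ be a line, and put $a=\sum_{p\in\ell_0}|x(p)|$. Then:
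\begin{enumerate}[\rm(a)]
\item $\sum_p|x(p)y(p)|\leq\sqrt2\,\phi(x)\nu(y)$. In particular, $g\leq2\phi$, and $\phi$ is a norm.
\item $\phi(x)\geq a$ and $\phi(x)\geq(1-4\tau)a+2\tau Tg(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q_\ell=\sum_{p\in\ell}y(p)^2$. The average of $Q_\ell$ over the $q$ lines through a given point is at most $\nu(y)^2$. By the inequalities of Khinchin, Cauchy--Schwarz and Jensen,
\[
    \sqrt2\,\phi(x)\geq\frac1q\sum_\ell\Big(\sum_{p\in\ell}x(p)^2\Big)^{1/2}\geq\sum_{p:\,y(p)\neq0}|x(p)y(p)|\cdot\frac1q\sum_{\ell\ni p}Q_\ell^{-1/2}\geq\frac{\sum_p|x(p)y(p)|}{\nu(y)}.
\]
Taking $y\equiv1$ gives $g\leq2\phi$.

(b) Let $\ell$ be a line meeting $\ell_0$ in a single point. Let $a_\ell$ be the value of $|x|$ at that point, and put $Y=\sum_{p\in\ell\setminus\ell_0}\eps_p|x(p)|$ and $b_\ell=\sum_{p\in\ell\setminus\ell_0}|x(p)|$. By symmetry,
\[
    \E\Big|\sum_{p\in\ell}\eps_px(p)\Big|=a_\ell+2\,\E(Y-a_\ell)_+ .
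\]
The last expectation is a convex, permutation-invariant function of the coefficients of $Y$. So it does not increase when all of them are replaced by $b_\ell/(q-1)$. By the central limit theorem, a sum of $q-1$ random signs is at least $T(q-1)/\sqrt q$ with probability at least $\tau$. Hence
\[
    \E(Y-a_\ell)_+\geq\tau\big(Tb_\ell/\sqrt q-a_\ell\big)_+ .
\]
Every point of $\cP$ lies on exactly $q-1$ of the lines under consideration. Summing over them gives $\phi(x)\geq a$ and
\[
    \phi(x)\geq a+2\tau\big(T(\|x\|_1-a)/\sqrt q-a\big).
\]
As $T\leq\sqrt q$, the claim follows.
\end{proof}

Let $m=\lfloor q^{1/10}\rfloor$, and let $(\ell_j)_{j\in\cJ}$ list every line $m$ times, so that $|\cJ|=mq^2$. For $j\in\cJ$, let $v_j\in\R^{\cP}$ take values $\pm1$ on $\ell_j$ and vanish elsewhere. Split $\cP$ into two \emph{halves}, consisting of $(q-1)/2$ and $(q+1)/2$ vertical columns. For $p\in\cP$, let $v_j^p$ be the vector that agrees with $v_j$ on the half not containing $p$ and vanishes on the other half. For $J\subset\cJ$, put
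\[
    J_p=\{j\in J:p\in\ell_j\},\qquad z_{J,p}=\sum_{j\in J_p}v_j(p)\,v_j^p .
\]

\begin{lemma}\label{lem:random}
The signs of the vectors $v_j$ can be chosen so that the following hold.
\begin{enumerate}[\rm(i)]
\item For all $x\in\R^{\cP}$, we have $\frac1{mq}\sum_{k\in\cJ}|\la x,v_k\ra|\geq(1-o(1))\phi(x)$.
\item For all $j$, we have $\frac1{mq}\sum_{k:\,\ell_k\neq\ell_j}\la v_j,v_k\ra v_k=(1-\frac1q)v_j+r_j$ with $\|r_j\|_\infty=o(q^{-1/2})$.
\item If $j\neq k$ and $\ell_j=\ell_k$, then $|\la v_j,v_k^p\ra|\leq q^{2/3}$ for all $p$. Hence $|\la v_j,v_k\ra|\leq2q^{2/3}$.
\item For every $J\subset\cJ$, all but at most $2q^{9/5}$ points $p$ satisfy
\begin{equation}\label{eq:four}
    \Big(\sum_{j\in J\setminus J_p}\la v_j,z_{J,p}\ra^4\Big)^{1/4}\leq(3|J|)^{1/4}|J_p|^{1/2}+q .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all signs independently and uniformly. We show that each property holds with probability $1-o(1)$.

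(i) The expectation of the left side is $(1-1/q)\phi(x)$. By symmetrization and the contraction principle \cite[Lemma~6.3 and Theorem~4.12]{LT}, the expected supremum of the deviation over $\{\phi\leq1\}$ is at most
\[
    \frac4{mq}\,\E\sup_{\phi(x)\leq1}\Big|\Big\la x,\sum_k\eps_kv_k\Big\ra\Big|\leq\frac{8\sqrt q}{mq}\,\E\Big\|\sum_k\eps_kv_k\Big\|_\infty\leq C\sqrt{\frac{\log q}m}=o(1).
\]
Here we used $g\leq2\phi$, and that each coordinate of $\sum_k\eps_kv_k$ is a sum of $mq$ independent signs. Markov's inequality now gives (i).

(ii) If $p\in\ell_j$, then $m(q-1)$ terms are non-zero at $p$, and each equals $v_j(p)$. So $r_j(p)=0$. If $p\notin\ell_j$, then $mq\,r_j(p)$ is a sum of at most $mq$ independent signs. By Hoeffding's inequality and a union bound, $\max_j\|r_j\|_\infty\leq C\sqrt{\log q/(mq)}$ with probability $1-o(1)$.

(iii) This follows in the same way from Hoeffding's inequality.

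(iv) We use two further estimates. The matrix Chernoff bound \cite[Theorem~1.1]{Tropp} states that a sum of independent positive semidefinite $N\times N$ matrices of norm at most $r$, whose expectation has norm $\lambda$, has norm at least $2\lambda$ with probability at most $N(e/4)^{\lambda/r}$. Convex concentration \cite[Theorem~6.10]{BLM} states that a convex $\Lambda$-Lipschitz function of independent signs exceeds its mean by more than $t$ with probability at most $\exp(-t^2/(8\Lambda^2))$.

Since $\E\sum_jv_j\otimes v_j=mqI$ and $|v_j|^2=q$, the first estimate shows that $\|\sum_jv_j\otimes v_j\|\leq2mq$ with probability $1-o(1)$. Fix a half $P$, and condition on all signs outside $P$. We may assume that the Gram matrix of the restrictions of the $v_j$ to $\cP\setminus P$ has norm at most $2mq$, as this event depends only on the conditioned signs and has probability $1-o(1)$.

Fix $J$ and $p\in P$. The left side of \eqref{eq:four} is $\|M\xi_p\|_4$, where
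\[
    \xi_p=(v_k(p))_{k\in J_p},\qquad M=\big(\la v_j,v_k^p\ra\big)_{j\in J\setminus J_p,\ k\in J_p}.
\]
The matrix $M$ is determined by the conditioning, and its entries lie in $\{0,\pm1\}$ because $\ell_j\neq\ell_k$. Thus $\E\|M\xi_p\|_4^4\leq3|J||J_p|^2$. Moreover, $M$ is a submatrix of the Gram matrix above and has at most $mq$ columns, so for every real vector $\xi$,
\[
    \|M\xi\|_4^4\leq|M\xi|^2\|M\xi\|_\infty^2\leq4(mq)^3|\xi|^4 .
\]
By convex concentration with $\Lambda^2=2(mq)^{3/2}$ and $t=q$, inequality \eqref{eq:four} fails with probability at most $\exp(-q^{7/20}/16)$.

The vectors $\xi_p$, $p\in P$, are independent. Hence the probability that \eqref{eq:four} fails at $q^{9/5}$ or more points of $P$ is at most $2^{q^2}\exp(-q^{43/20}/16)$. There are at most $2^{q^{42/20}}$ sets $J$ and two halves, so a union bound finishes the proof.
\end{proof}

Fix such vectors, and let $K_q\subset\R^{\cP}$ be the unit ball of the norm
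\[
    \|x\|=\tfrac12\big(\phi(x)+\rho(x)\big),\qquad\text{where }\rho(x)=\max_{j\in\cJ}|\la x,v_j\ra| .
\]
By Lemma~\ref{lem:phi}(b), we have $\rho\leq\|\cdot\|\leq\phi\leq2\|\cdot\|$ and $\phi\geq(1-4\tau)\rho+2\tau Tg$. Since $\phi-\rho=2(\|\cdot\|-\rho)$, the latter implies that
\begin{equation}\label{eq:spread}
    g(x)\leq\frac2T\|x\|+\frac1{\tau T}\big(\|x\|-\rho(x)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We prove that $\mu(K_q,n)>(1+\tau)/q$ for all $n\leq\alpha q^2$. This suffices. Indeed, by the prime number theorem we may choose $q$ with $d\leq q^2\leq(1+o(1))d$. Passing to a $d$-dimensional central section does not decrease $\mu$, so the theorem holds with $c(\alpha)=\tau/2$.

Suppose, to the contrary, that $n\leq\alpha q^2$ unit vectors $u_1,\dots,u_n$ satisfy $S:=S_{K_q}(u_1,\dots,u_n)\leq(1+\tau)n/q$.

\emph{Step 1: the vectors have small $\ell_1$-norm.} Each $v_k$ lies in $K_q^\circ$. Averaging \eqref{eq:dual} over $k$ and using Lemma~\ref{lem:random}(i), we obtain
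\begin{equation}\label{eq:average}
    qS\geq\frac1{mq}\sum_k\sum_i|\la u_i,v_k\ra|\geq(1-o(1))\sum_i\phi(u_i).
\end{equation}
Thus $\sum_i\phi(u_i)\leq(1+2\tau)n$, and so $\sum_i\rho(u_i)\geq(1-2\tau)n$. By \eqref{eq:spread}, $\sum_ig(u_i)\leq4n/T$.

After changing signs, we may assign to each $i$ an index $j$ with $\la u_i,v_j\ra=\rho(u_i)$. Let $J$ be the set of indices used, and let $x_j$ be the sum of the vectors assigned to $j\in J$. Then $\|\sum_jt_jx_j\|\leq S$ whenever all $|t_j|\leq1$, and
\begin{equation}\label{eq:merged}
    |J|\leq\alpha q^2,\qquad\sum_{j\in J}\la x_j,v_j\ra\geq(1-2\tau)n,\qquad\sum_{j\in J}\phi(x_j)\leq2n,\qquad\sum_{j\in J}g(x_j)\leq\frac{4n}T .
\end{equation}

\emph{Step 2: certain signed sums have small $\ell_1$-norm.} For $k\in\cJ$, let
\[
    w_k=\sum_{j\in J:\ \ell_j\neq\ell_k}\la v_j,v_k\ra\,x_j .
\]
The coefficients lie in $\{0,\pm1\}$, so $\frac1{mq}\sum_k\|w_k\|\leq qS\leq(1+\tau)n$. By Lemma~\ref{lem:random}(ii) and \eqref{eq:merged},
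\[
    \frac1{mq}\sum_k\rho(w_k)\geq\frac1{mq}\sum_k\la w_k,v_k\ra=\sum_{j\in J}\Big\la x_j,\Big(1-\frac1q\Big)v_j+r_j\Big\ra\geq(1-3\tau)n .
\]
Hence $\frac1{mq}\sum_kg(w_k)\leq7n/T$ by \eqref{eq:spread}.

For $p\in\cP$, let $a_p=(x_j(p))_{j\in J}\in\R^J$ and $y_p=\sum_{j\in J}x_j(p)v_j\in\R^{\cP}$. Then $w_k(p)$ differs from $\la y_p,v_k\ra$ only by the terms with $\ell_j=\ell_k$. By Lemma~\ref{lem:random}(i) and (iii),
\[
    \frac1{mq}\sum_k|w_k(p)|\geq(1-o(1))\phi(y_p)-\frac{q+2mq^{2/3}}{mq}\|a_p\|_1 .
\]
The last fraction is $o(1)$, and $\sum_p\|a_p\|_1\leq4\sqrt q\,n/T$ by \eqref{eq:merged}. Summing over $p$ gives
\begin{equation}\label{eq:ysmall}
    \sum_p\phi(y_p)\leq\frac{8\sqrt q\,n}T .
\end{equation}

\emph{Step 3: removing irregular points.} Let $y\in\R^{\cP}$ be non-negative. Khinchin's inequality and Lemma~\ref{lem:phi}(a) give
\begin{equation}\label{eq:square}
    \sum_p|a_p|\,y(p)\leq\sqrt2\,\E\sum_py(p)\Big|\sum_{j\in J}\eps_jx_j(p)\Big|\leq4S\nu(y)\leq\frac{5n}q\nu(y).
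\end{equation}
For $y\equiv1$, this yields $\sum_p|a_p|\leq6n/\sqrt q$. Since $\|a\|_{4/3}\leq\|a\|_1^{1/2}|a|^{1/2}$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:fourthirds}
    \sum_p\|a_p\|_{4/3}\leq\Big(\frac{4\sqrt q\,n}T\cdot\frac{6n}{\sqrt q}\Big)^{1/2}\leq\frac{5n}{\sqrt T}.
\end{equation}

Put $L=(40\alpha)^2$, and let $B$ be the set of points at which $|J_p|>Lq$ or \eqref{eq:four} fails. We have $|J_p|\leq mq$ and
\[
    \sum_p|J_p|^2=\sum_{j,k\in J}|\ell_j\cap\ell_k|\leq|J|^2+mq|J|\leq2\alpha^2q^4 .
\]
Therefore $\sum_{p\in B}|J_p|\leq2\alpha^2q^3/L+2mq^{14/5}$. It follows that the function $y$ equal to $|J_p|^{1/2}$ on $B$ and to $0$ elsewhere satisfies $\nu(y)\leq2\alpha q/\sqrt L=q/20$.

Let $s(p)=\sum_{j\in J_p}x_j(p)v_j(p)$, so that $|s(p)|\leq|J_p|^{1/2}|a_p|$. By \eqref{eq:square}, $\sum_{p\in B}|s(p)|\leq n/4$. As $\sum_ps(p)=\sum_j\la x_j,v_j\ra$, we conclude from \eqref{eq:merged} that
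\begin{equation}\label{eq:signal}
    \sum_{p\notin B}s(p)\geq\frac n2 .
\end{equation}

\emph{Step 4: the contradiction.} Let $p\notin B$ and $z_p=z_{J,p}$. Distinct lines through $p$ have no other common point. Hence $\|z_p\|_\infty\leq m$, and by Lemma~\ref{lem:random}(iii),
\[
    \la v_j,z_p\ra=\frac q2v_j(p)+o(q)\qquad\text{for }j\in J_p .
\]
In particular, $|z_p|^2=\sum_{j\in J_p}v_j(p)\la v_j,z_p\ra\leq q|J_p|$, so $\nu(z_p)^2\leq m^2+Lq\leq2Lq$. Lemma~\ref{lem:phi}(a) and \eqref{eq:ysmall} give
\begin{equation}\label{eq:above}
    \sum_{p\notin B}\la y_p,z_p\ra\leq2\sqrt{Lq}\sum_p\phi(y_p)\leq\frac{16\sqrt L}T\,qn .
\end{equation}

For a lower bound, we split $\la y_p,z_p\ra=\sum_{j\in J}x_j(p)\la v_j,z_p\ra$ according to whether $j\in J_p$. The right side of \eqref{eq:four} is at most $3\alpha^{1/4}\sqrt L\,q$, so H\"older's inequality yields
\[
    \la y_p,z_p\ra\geq\frac q2s(p)-o(q)\sum_{j\in J_p}|x_j(p)|-3\alpha^{1/4}\sqrt L\,q\,\|a_p\|_{4/3}.
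\]
By Lemma~\ref{lem:phi}(b), $\sum_p\sum_{j\in J_p}|x_j(p)|\leq\sum_j\phi(x_j)\leq2n$. Summing over $p\notin B$ and using \eqref{eq:fourthirds}, \eqref{eq:signal} and \eqref{eq:above}, we arrive at
\[
    \frac14-o(1)\leq\frac{16\sqrt L}T+\frac{15\alpha^{1/4}\sqrt L}{\sqrt T}\leq\frac{1240\,\alpha^{5/4}}{\sqrt T}<\frac18,
\]
which is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
The first statement follows from Theorem~\ref{thm:upper} and $\mu(B_2^d,n)=1/\sqrt n$ for $n\leq d$. Inequality \eqref{eq:average} holds for any number of unit vectors, and $\phi(u_i)\geq1$. Passing to a section of $K_q$ as above, we get $\mu^*(d,n)\geq(1-o(1))/\sqrt d$ uniformly in $n$. Together with Theorem~\ref{thm:upper}, this shows that $\sqrt d\,\mu^*(d,n)\to1$ when $d\to\infty$ and $n/d\to\infty$. If instead $n/d$ is bounded along a subsequence, then Theorem~\ref{thm:counter} keeps $\sqrt d\,\mu^*(d,n)$ away from $1$ along that subsequence.
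\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} G.~Ambrus and F.~Grundbacher, \emph{Large signed sums and the polarization constant of convex bodies}, arXiv:2502.13752v2.

\bibitem{AN} G.~Ambrus and S.~Nietert, \emph{Polarization, sign sequences and isotropic vector systems}, Pacific J. Math. 303 (2019), 385--399.

\bibitem{Ball} K.~Ball, \emph{An elementary introduction to modern convex geometry}, in Flavors of Geometry, Cambridge University Press, 1997, 1--58.

\bibitem{BC} J.~Blatter and E.~W. Cheney, \emph{Minimal projections on hyperplanes in sequence spaces}, Ann. Mat. Pura Appl. (4) 101 (1974), 215--227.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DL} B.~Der\k{e}gowska and B.~Lewandowska, \emph{Linear stability in the finite-dimensional $P_\lambda$ problem near $\lambda=1$}, arXiv:2612.13590.

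\bibitem{Des} J.-P. Deschaseaux, \emph{Une caract\'erisation de certains espaces vectoriels norm\'es de dimension finie par leur constante de Macphail}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 1349--1351.

\bibitem{DR} A.~Dvoretzky and C.~A. Rogers, \emph{Absolute and unconditional convergence in normed linear spaces}, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 192--197.

\bibitem{Fedorov} V.~V. Fedorov, \emph{Theory of Optimal Experiments}, Academic Press, 1972.

\bibitem{FMT} M.~Fickus, D.~G. Mixon and J.~C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem{FNZ} F.~Fodor, M.~Nasz\'odi and T.~Zarn\'ocz, \emph{On the volume bound in the Dvoretzky--Rogers lemma}, Pacific J. Math. 301 (2019), 89--99.

\bibitem{Gordon} Y.~Gordon, \emph{On the projection and Macphail constants of $l_n^p$ spaces}, Israel J. Math. 6 (1968), 295--302.

\bibitem{JLP} Z.~Jiang, J.~Lim and S.~Parvatikar, \emph{Unbalancing unit vectors}, arXiv:2609.31389.

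\bibitem{JS} W.~B. Johnson and G.~Schechtman, \emph{Computing $p$-summing norms with few vectors}, Israel J. Math. 87 (1994), 19--31.

\bibitem{KS} M.~I. Kadets and M.~G. Snobar, \emph{Some functionals over a compact Minkowski space}, Math. Notes 10 (1971), 694--696.

\bibitem{Kobos} T.~Kobos, \emph{A simple proof of the characterization of $\ell_\infty^n$ by norm-one projections and a stability estimate}, arXiv:2611.19902.

\bibitem{Konig} H.~K\"onig, \emph{Spaces with large projection constants}, Israel J. Math. 50 (1985), 181--188.

\bibitem{Lavi} Y.~Lavi, \emph{Vector packing and sharp bounds for matrices of bounded rank}, arXiv:2612.02539.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lyons} R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.

\bibitem{MSTX} V.~Madan, M.~Singh, U.~Tantipongpipat and W.~Xie, \emph{Combinatorial algorithms for optimal design}, in Proceedings of the 32nd Conference on Learning Theory, 2019.

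\bibitem{PS} A.~Pe{\l}czy\'nski and S.~J. Szarek, \emph{On parallelepipeds of minimal volume containing a convex symmetric body in $\R^n$}, Math. Proc. Cambridge Philos. Soc. 109 (1991), 125--148.

\bibitem{Pinasco} D.~Pinasco, \emph{Large signed sums of unit vectors: the first linearly dependent case}, arXiv:2609.21101.

\bibitem{Szarek} S.~J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. 58 (1976), 197--208.

\bibitem{Tropp} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{WB} P.~Wocjan and T.~Beth, \emph{New construction of mutually unbiased bases in square dimensions}, Quantum Inf. Comput. 5 (2005), 93--101.

\bibitem{Zippin} M.~Zippin, \emph{The finite-dimensional $P_\lambda$ spaces with small $\lambda$}, Israel J. Math. 39 (1981), 359--364; correction, ibid. 48 (1984), 255--256.

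\end{thebibliography}

\end{document}
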